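\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{The glassy phase of complex branching Brownian motion\\ by angular averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Madaule, Rhodes and Vargas on the partition function of complex branching Brownian motion, valid in the whole glassy phase. In logarithmic polar coordinates, the characteristic function of the partition function solves a KPP equation on a cylinder. Gronwall's lemma shows that it forgets the angle exponentially fast, and the comparison principle then reduces the problem to Bramson's classical theorem on the real KPP equation. The argument uses neither the extremal process nor any estimate on the paths of the particles.
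\end{abstract}

\noindent{\footnotesize{\bf Key words or phrases:} branching Brownian motion, glassy phase, KPP equation.}

\tableofcontents

\section{Introduction}

In \cite{MRV}, Madaule, Rhodes and Vargas considered the complex partition function
\begin{equation}\label{defZ}
Z_t=\sum_{k=1}^{N(t)}e^{-\gamma X_k(t)+i\sqrt2\beta\bar Y_k(t)},
\end{equation}
where the energies $X_k$ and the phases $\bar Y_k$ come from the two coordinates of a planar branching Brownian motion (BBM). Sums of this kind have three regimes. They were identified by Derrida, Evans and Speer \cite{DES} for polymers on a tree, and they also occur in the complex random energy model \cite{KK} and in complex Gaussian multiplicative chaos \cite{LRV}; a recent account of the subject can be found in \cite[Section 1.3]{CP}. The glassy phase, or phase II, is the region
\begin{equation}\label{phaseII}
\gamma>\tfrac12,\qquad \beta>\max(1-\gamma,0).
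\end{equation}
For multiplicative chaos in this phase, Lacoin, Rhodes and Vargas \cite{LRV} conjectured a Gaussian limit with a random, conditionally stable, variance. The main theorem of \cite{MRV} establishes this behaviour for $t^{3\gamma/2}Z_t$.

The proof in \cite{MRV} has two parts. Truncated moment estimates first show that the particles far from the minimum contribute little, because their phases cancel. The remaining sum is then computed from the limiting extremal process and its genealogy \cite{ABBS,ABK}. Hartung and Klimovsky \cite{HK} simplified the first part by means of the path localization of \cite{ABKgen}, and they allowed correlations between energies and phases. Theirs is the simplest earlier proof that we know of. It still needs a second moment computation with a barrier, the convergence of the extremal process, and the analysis of the phases carried out in \cite{MRV}.

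Our aim is to show that both parts can be avoided. We follow the approach of Derrida and Spohn \cite{DS} to the real case, in which the Laplace transform of the partition function is viewed as a solution of the KPP equation. Here the characteristic function takes the place of the Laplace transform. It is complex valued and depends on an angle, so that neither the comparison principle nor Bramson's convergence theorem \cite{Bramson} applies to it. We show that its mean over the angle is real and solves the usual KPP equation up to an exponentially small error.

Two classical ideas on reaction-diffusion equations enter the argument. The first is that a solution approaches its spatial mean when the spectral gap dominates the Lipschitz constant of the reaction term. This is due to Conway, Hoff and Smoller \cite{CHS}; we apply it in the angular variable only, with an exponential weight in the other variable. The second is to absorb an error term into a supersolution obtained by a time dependent correction of an exact solution, in the spirit of Fife and McLeod \cite{FM}.

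Section \ref{setup} contains the statement, an outline of the argument and some comments on its scope. Section \ref{proofs} contains the proof.

\section{Setup and main result}\label{setup}

\subsection{The model and the limit theorem}

Consider a planar BBM issued from one particle at the origin: the particles move as independent standard Brownian motions in $\R^2$, and each of them splits in two at rate $1$. Let $(\bar X_k(t),\bar Y_k(t))_{1\le k\le N(t)}$ be the positions at time $t$. As in \cite{MRV}, set
\[
X_k(t)=\sqrt2\,\bar X_k(t)+2t,\qquad M'=\lim_{t\to\infty}\sum_{k=1}^{N(t)}X_k(t)e^{-X_k(t)}.
\]
The limit $M'$ of the derivative martingale exists and belongs to $(0,\infty)$ almost surely \cite{LS}. Define $Z_t$ by \eqref{defZ}.

\begin{theorem}[Madaule, Rhodes and Vargas]\label{main}
Assume \eqref{phaseII} and let $\alpha=\frac1{2\gamma}$. There is a constant $c(\gamma,\beta)\in(0,\infty)$ such that
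\[
t^{3\gamma/2}Z_t\ \xrightarrow[t\to\infty]{\rm law}\ c(\gamma,\beta)\,N_\alpha^{1/2}\,\mathcal G .
\]
Here $N_\alpha$ is a nonnegative random variable with $\E[e^{-qN_\alpha}]=\E[e^{-q^\alpha M'}]$ for all $q\ge0$, and $\mathcal G=\mathcal G_1+i\mathcal G_2$, where $\mathcal G_1,\mathcal G_2$ are standard real Gaussian variables, independent of each other and of $N_\alpha$.
\end{theorem}

\begin{rem}
The only result on the long time behaviour of BBM that we use is the theorem of Bramson, with the limit written in the form of Lalley and Sellke (theorem \ref{bramson} below). It concerns $[0,1]$-valued solutions of the KPP equation on the line. The same theorem is the starting point of the construction of the extremal process in \cite{ABK}.
\end{rem}

\subsection{Heuristic of the proof}

Write the Fourier variable as $z=e^{-\gamma x+i\theta}$ and let
\begin{equation}\label{defu}
u(t,x,\theta)=\E\big[\exp\big(i\re(e^{-\gamma x+i\theta}Z_t)\big)\big],\qquad x\in\R,\quad\theta\in\R/2\pi\Z.
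\end{equation}
Multiplying $Z_t$ by $t^{3\gamma/2}$ replaces $x$ by $x-\frac32\ln t$. The theorem therefore says that $u$ develops a front which does not depend on $\theta$ and has the usual logarithmic delay.

Suppose that $\gamma\le1$ to fix ideas. At time $0$, the oscillation of $u$ in $\theta$ is of order $e^{-\gamma x}$ for large $x$. Branching and motion in $x$ amplify such a tail at rate $(1-\gamma)^2$, while diffusion on the circle damps it at rate $\beta^2$. The oscillation thus dies out when $\beta>1-\gamma$. Since the equation is quadratic, the mean of $u$ over $\theta$ feels only the square of the oscillation. This square has the tail $e^{-2\gamma x}$, which is lighter than the critical tail $e^{-x}$ of the KPP equation when $\gamma>\frac12$. One then expects it to move the front by a bounded amount. The two conditions that we have met are exactly those of \eqref{phaseII}.

\subsection{Discussion of other models}

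The independence of energies and phases is used to factorize the one particle semigroup in \eqref{duhamel} below. In the correlated model of \cite{HK}, the equation for $u$ contains a mixed derivative, and we do not treat that model here. The method also depends on the exact branching property, so it does not address the conjecture of \cite{LRV} on multiplicative chaos. Finally, it identifies the limit law directly, without the series over extremal particles that appears in the proofs of \cite{MRV,HK}.

\section{Proof of theorem \ref{main}}\label{proofs}

We begin with the classical facts that we need on the real KPP equation $\K f=0$, where
\[
\K f=\partial_tf-\partial_x^2f-2\partial_xf-f+f^2 .
\]
Let $f,g$ be real, bounded and continuous on $[s,\infty)\times\R$, and smooth for $t>s$. The comparison principle states that if $\K f\le\K g$ and $f(s,\cdot)\le g(s,\cdot)$, then $f\le g$. Note also that
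\begin{equation}\label{superadd}
\K(f+g)=\K f+\K g+2fg\ \ge\ \K f+\K g\qquad\text{if }f,g\ge0 .
\end{equation}
By McKean's formula \cite{McKean}, the solution with a continuous initial datum $\varphi:\R\to[0,1]$ is
\[
S_t\varphi(x)=1-\E\Big[\prod_{k=1}^{N(t)}\big(1-\varphi(x+X_k(t))\big)\Big].
\]
Call such a $\varphi$ \emph{admissible} if $\liminf_{x\to-\infty}\varphi(x)>0$ and if $\varphi(x)=O(e^{-px})$ as $x\to+\infty$ for some $p>1$. Set
\[
m_t=\tfrac32\ln t,\qquad \omega(x)=1-\E\big[\exp(-M'e^{-x})\big].
\]
We have $0<\omega<1$ on $\R$, and $\omega$ extends continuously by $\omega(-\infty)=1$ and $\omega(+\infty)=0$.

\begin{theorem}[Bramson \cite{Bramson}, Lalley and Sellke \cite{LS}]\label{bramson}
If $\varphi$ is admissible, there is $b(\varphi)\in\R$ such that $S_t\varphi(x-m_t)\to\omega(x+b(\varphi))$ as $t\to\infty$, uniformly in $x\in\R$.
\end{theorem}

Both results are recalled in \cite[Sections 1 and 3.1]{ABK}, in terms of the function $U(t,y)=1-S_t\varphi(\sqrt2y-2t)$, which solves $\partial_tU=\frac12\partial_y^2U+U^2-U$. For fixed $s$ we have $m_t-m_{t-s}\to0$, so that $S_{t-s}\varphi(x-m_t)$ also converges to $\omega(x+b(\varphi))$.

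\subsection{Proof of theorem \ref{main}}

The proof relies on four short lemmas, which are established in the next subsection. Let $\av{\cdot}$ denote the mean over $\theta\in\R/2\pi\Z$. With $u$ given by \eqref{defu}, put
\[
v(t,x)=1-\av{u(t,x,\cdot)}.
\]
We fix
\begin{equation}\label{param}
\lambda=\gamma\wedge1,\qquad \delta=\tfrac12\wedge2\big(\beta^2-(1-\lambda)^2\big),\qquad \rho(t,x)=e^{-2\lambda x-\delta t}.
\end{equation}
By \eqref{phaseII}, we have $1<2\lambda\le2$ and $\delta>0$.

\medskip
\noindent{\it Step 1: comparison with an exact solution.}
By lemma \ref{mean}, the function $v$ is real and satisfies
\[
0\le v\le1+(1\wedge2\rho),\qquad |\K v|\le1\wedge\rho .
\]
Let $a\in\R$. Lemma \ref{barrier} provides a time $s\ge1$ and a bounded smooth function $h$ on $[s,\infty)\times\R$ such that
\[
h\ge1\wedge2\rho,\qquad \K h\ge1\wedge\rho,\qquad \lim_{t\to\infty}h(t,x-m_t)=4\omega(x+a).
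\]
For $t\ge s$, let $w(t,\cdot)=S_{t-s}\big(v(s,\cdot)\wedge1\big)$. At time $s$ we have $w\le v\le w+h$. Moreover, \eqref{superadd} gives
\[
\K(w+h)\ge\K h\ge\K v,\qquad \K(v+h)\ge\K v+\K h\ge0=\K w .
\]
By the comparison principle, $|v-w|\le h$ on $[s,\infty)\times\R$. The function $v(s,\cdot)\wedge1$ is admissible by lemma \ref{admissible}. Hence theorem \ref{bramson} yields $b_a\in\R$ such that
\begin{equation}\label{approx}
\limsup_{t\to\infty}|v(t,x-m_t)-\omega(x+b_a)|\le4\omega(x+a)\qquad\text{for all }x\in\R.
\end{equation}
Let $a\to+\infty$ along a sequence on which $b_a$ has a limit $b\in[-\infty,+\infty]$. The right hand side tends to $0$, and therefore
\begin{equation}\label{limitv}
\lim_{t\to\infty}v(t,x-m_t)=\omega(x+b)\qquad\text{for all }x\in\R.
\end{equation}

\medskip
\noindent{\it Step 2: the shift $b$ is finite.}
By \eqref{approx} with $a=0$, we have $\omega(x+b)\le\omega(x+b_0)+4\omega(x)$. This is less than $1$ for large $x$, so $b\neq-\infty$. Next, the branching property at time $t-1$ reads
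\[
u(t,x,\theta)=\E\Big[\prod_{k=1}^{N(t-1)}u\big(1,\,x+X_k(t-1),\,\theta+\sqrt2\beta\bar Y_k(t-1)\big)\Big].
\]
Taking moduli gives $v(t,\cdot)\ge S_{t-1}\psi_1$, where $\psi_1(x)=1-\max_\theta|u(1,x,\theta)|$. The function $\psi_1$ is admissible by lemma \ref{admissible}. Thus $\omega(b)\ge\omega(b(\psi_1))>0$, so $b\ne+\infty$.

\medskip
\noindent{\it Step 3: identification of the limit.}
Put $c(\gamma,\beta)=\sqrt2e^{-\gamma b}$. For $z=e^{-\gamma x+i\theta}$, the two characteristic functions to be compared are
\begin{align*}
\phi_t(z)&:=\E\big[e^{i\re(z\,t^{3\gamma/2}Z_t)}\big]=u(t,x-m_t,\theta),\\
\phi(z)&:=\E\big[e^{i\re(z\,c(\gamma,\beta)N_\alpha^{1/2}\mathcal G)}\big]=\E\big[\exp(-e^{-2\gamma(x+b)}N_\alpha)\big]=1-\omega(x+b).
\end{align*}
By lemma \ref{variance} and \eqref{limitv}, the mean of $|\phi_t-\phi|$ over the circle $|z|=e^{-\gamma x}$ is at most
\[
\rho(t,x-m_t)^{1/2}+|v(t,x-m_t)-\omega(x+b)|\ \xrightarrow[t\to\infty]{}\ 0 .
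\]
Since $|\phi_t-\phi|\le2$, dominated convergence in polar coordinates shows that $\int_\C(\phi_t-\phi)F\to0$ for every Schwartz function $F$. By Fourier inversion, the law of $t^{3\gamma/2}Z_t$ converges to that of $c(\gamma,\beta)N_\alpha^{1/2}\mathcal G$ when tested against Schwartz functions. The limit being a probability measure, this is convergence in law. \qed

\subsection{Technical lemmas}

\subsubsection*{Study of the characteristic function}

Let $B$ be a standard Brownian motion. Let $P_t$ be the semigroup of $\sqrt2B_t+2t$, acting on the variable $x$, and let $Q_t$ be the semigroup of $\sqrt2\beta B_t$, acting on the variable $\theta$. For $p\in\R$ and $n\in\Z$,
\begin{equation}\label{eigen}
P_te^{-px}=e^{(p^2-2p)t}e^{-px},\qquad Q_te^{in\theta}=e^{-\beta^2n^2t}e^{in\theta}.
\end{equation}
The function $u$ is continuous, $|u|\le1$, and $u(0,x,\theta)=\exp(ie^{-\gamma x}\cos\theta)$. Conditioning on the first branching time gives
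\begin{equation}\label{duhamel}
u(t)=e^{-t}P_tQ_tu(0)+\int_0^te^{-r}P_rQ_r\big[u(t-r)^2\big]\,dr .
\end{equation}
By standard parabolic regularity, $u$ is smooth for $t>0$ and
\begin{equation}\label{cylinder}
\partial_tu=\partial_x^2u+2\partial_xu+\beta^2\partial_\theta^2u+u^2-u .
\end{equation}
For a complex function $f$ on the circle, define the seminorm $\sigma(f)$ by
\begin{equation}\label{defsigma}
\sigma(f)^2=\av{|f-\av f|^2}=\frac12\iint|f(\theta)-f(\theta')|^2\,\frac{d\theta}{2\pi}\frac{d\theta'}{2\pi}.
\end{equation}
The cancellation between the phases is expressed by the following estimate.

\begin{lemma}\label{variance}
For all $t\ge0$ and $x\in\R$, we have $\sigma(u(t,x,\cdot))^2\le1\wedge\rho(t,x)$.
\end{lemma}

\begin{proof}
Write $g(t,x)=\sigma(u(t,x,\cdot))$ and $G(t)=\sup_xe^{\lambda x}g(t,x)$. We have $g\le1$ because $|u|\le1$. We also have
\[
g(t,x)\le\max_\theta|u(t,x,\theta)-1|\le e^{-\gamma x}\,\E|Z_t|\le e^{-\gamma x}e^{(1-\gamma)^2t},
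\]
by \eqref{eigen} and $\E[N(t)]=e^t$. Using the first bound for $x\le0$ and the second for $x\ge0$, we see that $G$ is locally bounded and that $G(0)\le1$.

By \eqref{eigen} and Parseval's identity, $\sigma(Q_rf)\le e^{-\beta^2r}\sigma(f)$. The map $z\mapsto z^2$ is $2$-Lipschitz on the unit disc, so \eqref{defsigma} gives $\sigma(u^2)\le2\sigma(u)$. Applying $\sigma$ to \eqref{duhamel} and using Minkowski's inequality, we get
\[
g(t)\le e^{-(1+\beta^2)t}P_tg(0)+2\int_0^te^{-(1+\beta^2)r}P_rg(t-r)\,dr .
\]
Set $\kappa=1+\beta^2+2\lambda-\lambda^2$. By \eqref{eigen} with $p=\lambda$, it follows that
\[
e^{\kappa t}G(t)\le1+2\int_0^te^{\kappa r}G(r)\,dr .
\]
Gronwall's lemma yields $G(t)\le e^{(2-\kappa)t}=e^{((1-\lambda)^2-\beta^2)t}\le e^{-\delta t/2}$.
\end{proof}

\begin{lemma}\label{mean}
The function $v$ is real and $0\le v\le1+(1\wedge2\rho)$. For $t>0$, we have $|\K v|\le1\wedge\rho$.
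\end{lemma}

\begin{proof}
Changing $\theta$ into $\theta+\pi$ changes $u$ into its complex conjugate. Hence $\av u$ and $\av{u^2}$ are real, and $0\le v\le2$. Averaging \eqref{cylinder} over $\theta$ gives
\[
\K v=\av u^2-\av{u^2}=-\av{(u-\av u)^2}.
\]
Lemma \ref{variance} then shows that $|\K v|\le1\wedge\rho$, and in particular that $\av{u^2}\ge-\rho$.

It remains to check that $-\av u\le2\rho$. The initial value $\av{u(0,x,\cdot)}=\av{\cos(e^{-\gamma x}\cos\theta)}$ is nonnegative for $x\ge0$, so it is at least $-e^{-2\lambda x}$ for all $x$. Since $0<2\lambda\le2$, we have $P_re^{-2\lambda x}\le e^{-2\lambda x}$. Averaging \eqref{duhamel} over $\theta$ and using $\delta\le\frac12$, we obtain
\[
-\av u\le e^{-2\lambda x}\Big(e^{-t}+\int_0^te^{-r-\delta(t-r)}\,dr\Big)\le\rho\,\Big(e^{-t/2}+\int_0^te^{-r/2}\,dr\Big)\le2\rho.\qedhere
\]
\end{proof}

\begin{lemma}\label{admissible}
For each $s>0$, the functions $v(s,\cdot)\wedge1$ and $\psi_s=1-\max_\theta|u(s,\cdot,\theta)|$ are admissible.
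\end{lemma}

\begin{proof}
Both are continuous and $0\le\psi_s\le v(s,\cdot)\wedge1$. It is thus enough to bound $v(s,\cdot)$ from above at $+\infty$ and $\psi_s$ from below at $-\infty$.

Since $v=\av{1-\re u}$ and $1-\cos y\le y^2$, we have $v(s,x)\le e^{-2\gamma x}\,\E|Z_s|^2$. Here $2\gamma>1$, and $\E|Z_s|^2\le\E[N(s)^2]\,\E[e^{-2\gamma(\sqrt2B_s+2s)}]<\infty$ by the Cauchy--Schwarz inequality.

The event $\{N(s)=1\}$ has probability $e^{-s}$. Conditionally on this event, $Z_s$ has a density on $\C$, because $\gamma,\beta>0$. The Riemann--Lebesgue lemma gives $\liminf_{x\to-\infty}\psi_s(x)\ge e^{-s}$.
\end{proof}

\subsubsection*{Construction of the supersolution}

\begin{lemma}\label{barrier}
For each $a\in\R$, there are $s\ge1$ and a bounded smooth function $h$ on $[s,\infty)\times\R$ such that $h\ge1\wedge2\rho$, $\K h\ge1\wedge\rho$ and, for every $x$, $h(t,x-m_t)\to4\omega(x+a)$ as $t\to\infty$.
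\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $\varphi(x)=1-\exp(-\varepsilon e^{-2\lambda x})$ is admissible, since $2\lambda>1$. Varying $\varepsilon$ translates $\varphi$ by an arbitrary amount, so we can choose $\varepsilon$ such that $b(\varphi)=a$. Let
\[
V(t,x)=S_t\varphi(x)=1-\E\Big[\exp\Big(-\varepsilon e^{-2\lambda x}\sum_{k=1}^{N(t)}e^{-2\lambda X_k(t)}\Big)\Big].
\]
Define $x_t$ by $t^2\rho(t,x_t)=\frac12$. Since $\delta>0$, we have $x_t+m_t\to-\infty$. By theorem \ref{bramson}, there is $s\ge1$ such that $V(t,x_t)\ge\frac12$ for all $t\ge s$.

Fix $t\ge s$ and regard $V$ as a function of $q=t^2\rho(t,x)$, which is a multiple of $e^{-2\lambda x}$. By the formula above, this function is concave and nondecreasing, and it vanishes at $q=0$. It is at least $\frac12$ at $q=\frac12$. Therefore
\[
V\ge\tfrac12\wedge t^2\rho\qquad\text{on }[s,\infty)\times\R .
\]
Now take $h=(4-\frac1t)V$. It has the required limit, and $h\ge3V\ge1\wedge2\rho$. Since $\K V=0$,
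\[
\K h=\frac{V}{t^2}+\Big(4-\frac1t\Big)\Big(3-\frac1t\Big)V^2\ \ge\ \frac V{t^2}+6V^2 .
\]
The right hand side is at least $\rho$ where $V\ge t^2\rho$, and at least $1$ where $V\ge\frac12$.
\end{proof}

\end{document}
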